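\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate,cite}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{cor}{Corollary}

\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{\Large\bfseries Necessary and sufficient Lyapunov conditions for delay-independent stability of nonlinear and hybrid systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical Krasovskii and Razumikhin tests prove stability for all delays at once, through inequalities in finitely many variables. We show that each test is necessary and sufficient for robust delay-independent stability once finitely many delayed copies of the state are admitted. The result holds for nonlinear inclusions of linear growth, with several constant delays and with jumps separated by a dwell time. We also show that a large enough margin at a single delay vector implies stability for all delays. In particular, the $L_2$ gain of a Lipschitz system with one delay $\tau$ is either bounded in $\tau$ or at least $c\sqrt\tau$ for every $\tau\ge1$. An example shows that the exponent is sharp.
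\end{abstract}

\begin{IEEEkeywords}
Hybrid systems, time delay, delay-independent stability, converse Lyapunov theorems, $L_2$ gain.
\end{IEEEkeywords}

\section{Introduction}

A controller that acts over a network combines continuous motion with sampling or resets, and the delays in its loop are seldom known. One therefore wants stability proofs that are valid for every value of the delays. The two standard tools are Krasovskii's functional
\begin{equation}\label{eq:classical}
V(z(t))+\sum_{i=1}^d\int_{t-\tau_i}^tW_i(z(s))\,ds
\end{equation}
and the comparison of $V(z(t))$ with its past values, due to Razumikhin and Halanay \cite{krasovskii,halanay}. Each reduces stability to a finite-dimensional inequality in which the delays do not appear.

Liu and Teel \cite{liuteel} carried the Krasovskii and Razumikhin methods over to hybrid systems with memory, within a theory of solutions designed for robustness analysis \cite{liuteel2}. Their conditions are sufficient, as are the delay-independent tests for nonlinear systems in \cite{ppl,leishman,haskouki}. Converse results, such as \cite{krasovskii,karafyllis} and, in the hybrid case, \cite{wang}, give functionals of no particular form on an infinite-dimensional space. They do not tell which systems admit a finite-dimensional proof of stability for all delays.

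For linear time-invariant systems the answer is known. Bliman \cite{bliman,bliman2} proved that strong delay-independent stability is equivalent to the existence of a quadratic functional (\ref{eq:classical}), after the state is augmented by finitely many of its delayed copies. Yanchuk, Wolfrum, Pereira, and Turaev \cite{yanchuk} proved that stability for all delays is equivalent to stability for hierarchically large delays. Both results rest on spectral methods, and we know of no nonlinear counterpart of either.

This paper proves such counterparts for nonlinear and hybrid systems of linear growth with any number of constant delays. The main result, Theorem~\ref{thm:main}, states that the following are equivalent: robust convergence for each delay vector, a delay-independent $L_2$ gain, a gain inequality at \emph{one} delay vector, a functional of the form (\ref{eq:classical}) in finitely many delayed copies, and a Razumikhin function of finitely many delayed copies. The result is quantitative. For a Lipschitz equation whose $L_2$ gain is at most $\gamma$ for all delays, $O(1+\gamma^2)$ multiples of each delay suffice, whatever the dimension of the state. With one delay, the gain $\gamma(\tau)$ at any single $\tau\ge1$ controls the gain at all other delays:
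$$
\gamma(\tau)^{-2}-C/\tau\le\inf_{\tau'>0}\gamma(\tau')^{-2}\le\gamma(\tau)^{-2}.
$$
The error $C/\tau$ is of optimal order.

In place of the spectrum we use a system on the lattice $\Z^d$, whose sites carry the delayed copies. Any finite block of a lattice trajectory can be replayed by the delay system itself, in disjoint time windows, if the delays are well separated. The use of delayed copies is Bliman's. Placing signals in distant time windows is a device of Megretski and Treil \cite{megretski}, and averaging over translated blocks is familiar from finite-size criteria for spectral gaps \cite{knabe}. Our Lyapunov function is an available storage in the sense of Willems \cite{willems}.

\section{Preliminaries}

\emph{Notation:} The Euclidean norm is $|\cdot|$. On $\Z^d$ we use the norms $|\cdot|_1$ and $|\cdot|_\infty$, the componentwise order, and the standard basis $e_1,\dots,e_d$. We put $K_N=\{0,\dots,N-1\}^d$. A delay vector is $\tau\in(0,\infty)^d$, and $\bar\tau=\max_i\tau_i$. Piecewise continuous functions are right-continuous and have left limits. The letter $c$ denotes positive constants that may change from line to line.

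\subsection{Hybrid systems with memory}

We consider systems with state $x=(z,\theta)$ and with flows and jumps given by
\begin{equation}\label{eq:sys}
\begin{cases}\dot z\in F(\theta,\xi),\\ \dot\theta\in\Phi(\theta),\end{cases}
\qquad
\begin{cases}z^+\in G(\theta,\xi),\\ \theta^+\in\Gamma(\theta),\end{cases}
\qquad
\xi=\big(z,z(t-\tau_1),\dots,z(t-\tau_d)\big).
\end{equation}
Here $z\in\Real^n$, while $\theta$ collects timers and logic variables and lies in a compact subset $\Theta$ of a Euclidean space. The four maps are set-valued, and a flow or jump is forbidden where its map is empty. No continuity or convexity is assumed. The set of interest is $\W=\{0\}\times\Theta$.

Jumps will be separated in ordinary time, so we drop the jump counter from the notation.

\begin{defn}
An \emph{arc} is a piecewise continuous function $x=(z,\theta)$ on an interval, together with a locally finite set of jump instants, such that $x$ is absolutely continuous on bounded intervals between these instants. The initial time $t_0$ is not a jump instant. When delayed values are needed, $z$ is given a piecewise continuous history $\varphi$ on $[t_0-\bar\tau,t_0]$, with supremum norm $\|\varphi\|$. The arc \emph{starts from rest} if $z=0$ on $(-\infty,t_0]$.
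\end{defn}

Along an arc we put $\xi(t)=(z(t^-),z(t-\tau_1),\dots,z(t-\tau_d))$. Thus a delayed value at a jump instant is the value after the jump, as in \cite[Example 2]{liuteel}. We write $(v,\omega)(t)=x(t)$ at jump instants and $(v,\omega)(t)=\dot x(t)$ otherwise. The measure $\nu$ is Lebesgue measure plus a unit mass at each jump instant, so that $L_2(\nu)$ is a hybrid $L_2$ space as in \cite{nesic}.

We measure how far an arc is from being a solution by perturbing both the arguments and the values of the data, as is usual for hybrid systems \cite{gst}.

\begin{defn}
Let $\eta>0$ and $\Theta_\eta=\{\theta:\operatorname{dist}(\theta,\Theta)<\eta\}$. We call $(\theta,\omega)$ an \emph{$\eta$-flow pair} if there are $\theta'\in\Theta$ and $\omega'\in\Phi(\theta')$ with $|\theta-\theta'|<\eta$ and $|\omega-\omega'|<\eta$. The \emph{residual} is then
$$
r=\inf\big\{L|\xi-\xi'|+|v-v'|\big\},
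$$
where the infimum is over all such $\theta'$ and all $\xi',v'$ with $v'\in F(\theta',\xi')$, and $L$ is the constant in (A1) below. Replacing $\Phi,F$ by $\Gamma,G$ defines \emph{$\eta$-jump pairs} and their residual.

An arc is an \emph{$\eta$-arc}, and its component $\theta$ an \emph{$\eta$-clock}, if on each compact interval there is $\eta'<\eta$ such that $(\theta(t^-),\omega(t))$ is an $\eta'$-flow pair for almost all $t$ and an $\eta'$-jump pair at each jump instant.
\end{defn}

The following assumptions hold throughout.
\begin{enumerate}[({A}1)]
\item There is $L\ge1$ such that $|v|\le L|\xi|$ for all $v\in F(\theta,\xi)\cup G(\theta,\xi)$. The set $\Phi(\Theta)$ is bounded and $\Gamma(\Theta)\subseteq\Theta$. For $\theta\in\Theta$ we have $\Phi(\theta)\ne\emptyset$ and $0\in F(\theta,0)$, and $0\in G(\theta,0)$ if $\Gamma(\theta)\ne\emptyset$.
\item If the delayed values are replaced by any piecewise continuous input, then from each point of $\Real^n\times\Theta$ there is a solution on $[0,\infty)$, possibly beginning with a jump.
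\item There are $\eta_0,T_0>0$ with the following properties for every $\eta\in(0,\eta_0]$. The jumps of an $\eta$-clock are at least $T_0$ apart. There is an integer $S(\eta)\ge1$ such that any two points of $\Theta_\eta$ can be joined by an $\eta$-clock of any given duration $s\ge S(\eta)$.
\end{enumerate}
We always take $\eta\le\eta_0$.

\begin{ex}\label{ex:class}
The equation $\dot z=f(\xi)$, with $f$ $L$-Lipschitz and $f(0)=0$, is the case in which $\theta$ is absent (it lies in $\Real^0$) and $\Gamma=\emptyset$. Then $\eta$ plays no role. Every arc solves $\dot z=f(\xi)+w$ for some $w$, and its residual is exactly $|w|$.

For impulsive and sampled-data systems, add a Lipschitz jump map $g$ with $g(0)=0$ and a timer. Let $0<T_1\le T_2$, $\Theta=[0,T_2]$, $\Phi=\{1\}$, and let $\Gamma(\theta)$ be $\{0\}$ for $\theta\ge T_1$ and empty otherwise. Both examples of \cite{liuteel} have this form. With $\eta_0=\min\{T_1/4,1/2\}$, jumps are at least $T_1/3$ apart. To join two points of $\Theta_\eta$, run up to a value near $T_2$, make $j$ further full cycles, jump to a point of $(-\eta,\eta)$ below the target, and run up to the target. The distance covered is $jT_2+O(1)$. For every large duration, some $j$ makes the required constant speed differ from $1$ by less than $\eta/2$. Hence (A3) holds.
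\end{ex}

Solutions are $\eta$-arcs with $r=0$. The residual is nonincreasing in $\eta$ and upper semicontinuous in $(\theta,\omega,\xi,v)$. For a fixed flow or jump pair, (A1) and the triangle inequality give
\begin{equation}\label{eq:res}
|v|-L|\xi|\le r\le|v|+L|\xi|,\qquad |r(\xi,v)-r(\tilde\xi,\tilde v)|\le L|\xi-\tilde\xi|+|v-\tilde v|.
\end{equation}
Consequently, for both flows and jumps,
\begin{equation}\label{eq:sq}
\big|d|z|^2\big|\le(2r^2+3L^2|\xi|^2)\,d\nu .
\end{equation}

\begin{lem}\label{lem:cont}
An $\eta$-clock on a compact interval extends to $\Real$. An $\eta$-arc ending at $t_1$ can be continued to all $t\ge t_1$ with $\int_{(t_1,\infty)}r^2d\nu$ as small as desired. This also holds when the delayed values are replaced by a piecewise continuous input.
\end{lem}

\begin{proof}
The first claim follows by repeated use of (A3). For the others, choose $\theta'\in\Theta$ nearest to $\theta(t_1)$ and flow for a short time $h$ with $\dot z=0$ and a constant $\dot\theta\in\Phi(\theta')$. This costs $O(h)$. Then move $\theta$ to a nearest point of $\Theta$, take a solution given by (A2), and add the constant offset back to its clock. This part has zero residual. For the delay system, (A2) is applied in steps of length $\min_i\tau_i$.
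\end{proof}

\subsection{Robust delay-independent stability}

\begin{defn}\label{def:robust}
The set $\W$ is \emph{robustly delay-independently stable} if there are $\eta,\eps>0$ such that, for every $\tau$, we have $z(t)\to0$ along each $\eta$-arc on $[0,\infty)$ with
$$
\sup_{t\ge0}\int_{(0,t]}\big(r^2-\eps|\xi|^2\big)\,d\nu<\infty .
$$
\end{defn}

Thus convergence must survive small clock errors and perturbations of small relative energy, such as unmodeled dynamics of small $L_2$ gain. No bound on overshoot or convergence time is assumed.

\begin{defn}
The \emph{margin} $m_\eta(\tau)$ is the largest $m\ge0$ such that
$$
m\int_{(t_0,t]}|\xi|^2d\nu\le\int_{(t_0,t]}r^2d\nu
$$
for all $\eta$-arcs starting from rest and all $t$. The \emph{separation} $R(\tau)$ is the largest integer $R\ge0$ such that $|k\cdot\tau|\ge R$ for all $k\in\Z^d$ with $0<|k|_\infty\le R$.
\end{defn}

The margin is the inverse square of an $L_2$ gain. For one delay, $R(\tau)=\lfloor\tau\rfloor$. For any $d$ the separation is unbounded, since $\tau_i=R(2R+1)^{i-1}$ gives $R(\tau)\ge R$.

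\section{Lyapunov conditions for delay-independent stability}

We treat Krasovskii functionals first and Razumikhin functions second, and then combine the results. Both use a function of the delayed copies $X(t)=(x(t-k\cdot\tau))_{k\in K_N}$.

To state the conditions, we regard the copies as independent variables. Let $X=(Z,\vartheta)$, where $Z=(z_k)_{k\in K_N}$ and $\vartheta=(\theta_k)_{k\in K_N}$ with $\theta_k\in\Theta_\eta$. The vectors $z_k$ with $k\in K_{N+1}\setminus K_N$ are called inputs. Put
$$
\xi_k=(z_k,z_{k+e_1},\dots,z_{k+e_d}),
$$
and let $r_k$ be the residual of $(\theta_k,\omega_k,\xi_k,v_k)$. For a locally Lipschitz function $V(X)$, the notation
\begin{equation}\label{eq:dV}
dV\le\ell\,dt+\sum_{k\in K_N}\ell_k\,d\nu_k
\end{equation}
stands for the following two pointwise inequalities, required for all $X$, all inputs, and all $v_k\in\Real^n$:
\begin{itemize}
\item if every $(\theta_k,\omega_k)$ is an $\eta$-flow pair, then the upper right Dini derivative of $V$ in the direction $(v_k,\omega_k)_{k\in K_N}$ is at most $\ell+\sum_k\ell_k$;
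\item if $(\theta_k,\omega_k)$ is an $\eta$-jump pair, then replacing the single copy $(z_k,\theta_k)$ by $(v_k,\omega_k)$ increases $V$ by at most $\ell_k$.
\end{itemize}
These inequalities do not involve $\tau$. For any $\tau$ they can be integrated along an $\eta$-arc, with $\nu_k$ the translate of $\nu$ by $k\cdot\tau$. If several copies jump at one instant, we update them one at a time in order of decreasing $|k|_1$. Each copy then reads values after the jump, as our convention requires.

\subsection{Necessary and sufficient conditions by Lyapunov--Krasovskii functionals}

For $k\in K_N$, let $k[i]$ be $k$ with its $i$th entry replaced by $N-1$, and let $D_k=d-N\,\#\{i:k_i=N-1\}$. For any numbers $u_k$,
\begin{equation}\label{eq:tel}
\sum_{k\in K_N}D_ku_k=\sum_{k\in K_N}\sum_{i=1}^d(u_k-u_{k[i]})
=\sum_{i=1}^d\ \sum_{k\in K_N,\ k_i\le N-2}(k_i+1)(u_k-u_{k+e_i}).
\end{equation}

\begin{defn}
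An \emph{$\eta$-Krasovskii certificate of order $N$} consists of a locally Lipschitz function $V$ and positive constants $c_1,c_2,b,q,a_k$ such that $c_1|Z|^2\le V(X)\le c_2|Z|^2$ and
\begin{equation}\label{eq:K}
dV\le\sum_{k\in K_N}\big(a_kr_k^2-(b+qD_k)|\xi_k|^2\big)\,d\nu_k .
\end{equation}
Its \emph{level} is $bN^d/\sum_ka_k$.
\end{defn}

By (\ref{eq:tel}), a certificate gives for every $\tau$ a nonnegative functional of the classical type,
\begin{equation}\label{eq:functional}
\V(t)=V(X(t))+q\sum_{k,i}\int_{(t-k[i]\cdot\tau,\;t-k\cdot\tau]}|\xi|^2d\nu,
\qquad
d\V\le\sum_k\big(a_kr_k^2-b|\xi_k|^2\big)\,d\nu_k .
\end{equation}

\begin{thm}\label{thm:K}
\begin{enumerate}[(i)]
\item If there is an $\eta$-Krasovskii certificate of level $m$, then $m_\eta(\tau)\ge m$ for all $\tau$.
\item There is a constant $C$, depending only on $d$, $L$, $T_0$, and $S(\eta)$, with the following property. Suppose that, for one $\tau$ with $R(\tau)\ge1$ and some $N\ge1$,
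$$
m:=m_\eta(\tau)-\frac C{R(\tau)}-\frac CN>0 .
$$
Then for every $\eta'\in(0,\eta)$ there is an $\eta'$-Krasovskii certificate of order $N$ and level at least $m$.
\end{enumerate}
\end{thm}

The proof passes through the lattice system. A \emph{field} is a family of $\eta$-arcs $x_k=(z_k,\theta_k)$ on $\Real$, indexed by $k\in\Z^d$, such that for some $k^*$ and $s^*$ we have $z_k(s)=0$ unless $k\le k^*$ and $s\ge s^*$. The arcs need not be translates of one another. Each has its own measure $\nu_k$, and its residual $r_k$ is computed with
$$
\xi_k(s)=\big(z_k(s^-),z_{k+e_1}(s),\dots,z_{k+e_d}(s)\big).
$$
Let $\mu$ and $\rho$ be the measures on $\Z^d\times\Real$ that equal $|\xi_k|^2d\nu_k$ and $r_k^2d\nu_k$, respectively, on the line $\{k\}\times\Real$.

We shall use one estimate repeatedly. Suppose that on a unit interval each $z_k$ moves linearly between $0$ and a point of norm $A_k$. We call this a \emph{ramp}. By (\ref{eq:res}), $r_k^2\le4L^2(A_k^2+\sum_iA_{k+e_i}^2)$. A unit interval has $\nu_k$-measure at most $2+1/T_0$, so over this interval
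\begin{equation}\label{eq:ramp}
\sum_k\int r_k^2\,d\nu_k\le C_0\sum_kA_k^2,\qquad C_0:=4L^2(d+1)(2+1/T_0).
\end{equation}
If $R(\tau)\ge1$, a single ramp from rest, observed for one unit of time, shows that $m_\eta(\tau)\le3C_0$.

\begin{lem}\label{lem:lattice}
There is $C_1$, depending only on $d$, $L$, $T_0$, and $S(\eta)$, with the following property. If $R(\tau)\ge1$ and $m':=m_\eta(\tau)-C_1/R(\tau)>0$, then every field satisfies
$$
m'\mu(\Z^d\times\Real)\le\rho(\Z^d\times\Real).
$$
\end{lem}

\begin{proof}
Write $m=m_\eta(\tau)$, $R=R(\tau)$, and $S=S(\eta)$. Taking $C_1\ge3C_0(2S+4)$, we may assume $R\ge2S+4$. Then $M:=R-S-2\ge R/2$. Put $\pi(k,s)=s-k\cdot\tau$, fix $T\in\Real$, and let $H=\{\pi\le T\}$. The part of $H$ with $k\le k^*$ and $s\ge s^*$ is compact, so $\mu(H)<\infty$. It suffices to prove $m'\mu(H)\le\rho(H)$ and let $T\to\infty$. We may assume that $\rho(H)\le m\mu(H)$.

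\emph{Cutting out a block.} Let $Q=k^0+K_M$ and $I=(s_0,s_0+M)$. We exclude the countably many $s_0$ for which some arc of the field jumps at $s_0-1$, $s_0$, $s_0+M$, or $s_0+M+1$. Define a new field with the same clocks as follows. If $k\in Q$ and $(k,s_0)\in H$, let $\tilde z_k$ equal $z_k$ on $I$, join it continuously to zero by a ramp on each side of $I$, and let it vanish elsewhere. For all other $k$, let $\tilde z_k=0$. Quantities belonging to this field carry a tilde.

\emph{Replaying the block.} Let
$$
B=\big(k^0+\{-1,\dots,M-1\}^d\big)\times[s_0-1,s_0+M+1].
$$
By the definition of $R$, the map $\pi$ sends the segments of $B$ to intervals separated by gaps of length at least $R-M-2=S$. Define an $\eta$-arc by
$$
x(\pi(k,s))=(\tilde z_k(s),\theta_k(s)),\qquad(k,s)\in B.
$$
Outside $\pi(B)$, set $z=0$ and complete the clock using (A3). This arc starts from rest.

If $z(t-\tau_i)\ne0$, then $t-\tau_i=\pi(l,s)$ for some $(l,s)\in B$ with $l\in Q$. Hence $t=\pi(l-e_i,s)$, and $(l-e_i,s)\in B$. Since $\pi$ is injective on $B$, it follows that $\xi(\pi(k,s))=\tilde\xi_k(s)$ on $B$ and that $\xi=0$ outside $\pi(B)$. The residuals correspond in the same way. Both $\tilde\mu$ and $\tilde\rho$ are carried by $B$. The definition of the margin, applied at time $T$, therefore gives
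\begin{equation}\label{eq:block}
m\tilde\mu(H)\le\tilde\rho(H).
\end{equation}

\emph{Comparing the two fields.} Note that $(k,s)\in H$ implies $(k+e_i,s)\in H$ and $(k,s')\in H$ for $s'\le s$. Hence $\tilde z_k(s)=z_k(s)\mathbf 1_Q(k)$ for $(k,s)\in H$ with $s\in I$. These points fall into four classes, to which we apply (\ref{eq:res}).
\begin{enumerate}[(1)]
\item If $k$ and all $k+e_i$ lie in $Q$, then $\tilde\xi_k=\xi_k$ and $\tilde r_k=r_k$.
\item If $k\in Q$ and some $k+e_i\notin Q$, then $\tilde r_k^2\le2r_k^2+2L^2|\xi_k|^2$.
\item If $k\notin Q$ and some $k+e_i\in Q$, then $\tilde r_k^2\le L^2|\xi_k|^2$.
\item Otherwise $\tilde r_k=0$.
\end{enumerate}
At a point of $H$, the ramps involve only end values $z_l(s_0)$ or $z_l(s_0+M)$ taken at points of $H$. As in (\ref{eq:ramp}), they contribute to $\tilde\rho(H)$ at most
\begin{equation}\label{eq:ends}
C_0\sum_{k\in Q}\ \sum_{s\in\{s_0,s_0+M\}}|z_k(s)|^2\,\mathbf 1_H(k,s).
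\end{equation}

\emph{Averaging.} Insert these bounds in (\ref{eq:block}), keeping only class (1) on the left. Then sum over $k^0\in\Z^d$ and integrate over $s_0\in\Real$. A given point of $H$ is in class (1) for a set of $(k^0,s_0)$ of measure $M(M-1)^d\ge M^{d+1}-dM^d$. It is in class (1) or (2) for a set of measure $M^{d+1}$, and in each of classes (2) and (3) for a set of measure at most $dM^d$. The total of (\ref{eq:ends}) is at most $2C_0M^d\mu(H)$. Dividing by $M^{d+1}$, we obtain
$$
m\Big(1-\frac dM\Big)\mu(H)\le\Big(1+\frac dM\Big)\rho(H)+\frac{3dL^2+2C_0}M\,\mu(H).
$$
Since $\rho(H)\le m\mu(H)$, $m\le3C_0$, and $M\ge R/2$, the claim follows if also $C_1\ge2(6dC_0+3dL^2+2C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
(i) Take an $\eta$-arc on $[t_0,t_1]$ that starts from rest, and extend it to $\Real$ by Lemma~\ref{lem:cont}. Since $\V(t_0)=0$ and $\V\ge0$, integrating (\ref{eq:functional}) up to a large time gives
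$$
bN^d\int_{(t_0,t_1]}|\xi|^2d\nu\le\Big(\sum_ka_k\Big)\int_{(t_0,\infty)}r^2d\nu .
$$
The part of the last integral beyond $t_1$ can be made arbitrarily small, which proves (i).

(ii) We take $C\ge C_1$, so that the number $m'$ of Lemma~\ref{lem:lattice} is positive. Write $K=K_N$ and let $\partial K$ be the set of $k\in K$ with some $k_i=N-1$. Define
$$
\ell_k=r_k^2-m'|\xi_k|^2\quad(k\in K\setminus\partial K),\qquad
\ell_k=2r_k^2+2L^2|\xi_k|^2\quad(k\in\partial K).
$$
We proceed in three steps.

\emph{Step 1: a storage function.} An \emph{$\eta$-path} consists of $\eta$-arcs $x_k$, $k\in K$, on a common interval $[0,T]$, together with piecewise continuous inputs, such that $r_k\in L_2(\nu_k)$ for all $k\in K$. Let
$$
V_0(X)=\sup\Big\{-\sum_{k\in K}\int_{(0,T]}\ell_k\,d\nu_k\Big\},
$$
where the supremum is over all $T\ge0$ and all $\eta$-paths starting at $X$. We claim that
\begin{equation}\label{eq:V0}
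0\le V_0(X)\le C_0|Z|^2 .
\end{equation}
The lower bound comes from $T=0$. For the upper bound, fix a path and $\eps>0$, and put $k^*=(N-1,\dots,N-1)$. We build a field that vanishes for $s\le-1$, with clocks supplied or extended by Lemma~\ref{lem:cont}.
\begin{itemize}
\item If $k\not\le k^*$, let $z_k=0$. The same then holds for each $k+e_i$, so $r_k=0$.
\item If $k\in K$, use a ramp on $[-1,0]$, follow the path on $[0,T]$, and continue by Lemma~\ref{lem:cont}.
\item If $k\le k^*$ and $k\notin K$, continue from time $-1$ by Lemma~\ref{lem:cont}.
\end{itemize}
The continuations are made by induction on $|k^*-k|_1$, so the signals $z_{k+e_i}$ are known when $x_k$ is constructed. We choose them so that together they contribute at most $\eps$ to $\rho$.

For $k\in K$, each $k+e_i$ either lies in $K$ or carries the zero signal. Hence the ramps contribute at most $C_0|Z|^2$. On $(0,T]$, the field has the same $\xi_k$ and $r_k$ as the path if $k\in K\setminus\partial K$. If $k\in\partial K$, the inputs have been replaced by zero, so by (\ref{eq:res}) the squared residual of the field is at most $\ell_k$. In terms of the path, Lemma~\ref{lem:lattice} thus gives
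$$
m'\sum_{k\in K\setminus\partial K}\int|\xi_k|^2d\nu_k\le C_0|Z|^2+\eps+\sum_{k\in K\setminus\partial K}\int r_k^2\,d\nu_k+\sum_{k\in\partial K}\int\ell_k\,d\nu_k ,
$$
with all integrals over $(0,T]$. This proves (\ref{eq:V0}). Concatenating paths shows that, along every $\eta$-path,
\begin{equation}\label{eq:diss}
V_0(X(T))-V_0(X(0))\le\sum_{k\in K}\int_{(0,T]}\ell_k\,d\nu_k .
\end{equation}

\emph{Step 2: regularity.} Adding a small constant vector to an $\eta$-path gives an $\eta$-path. Its residuals are upper semicontinuous in this vector and, by (\ref{eq:res}), dominated by $r_k+2L|\xi_k|+c$. By Fatou's lemma, $V_0$ is lower semicontinuous, hence measurable. Extend it by zero outside its domain.

Let $\delta=(\eta-\eta')/2$ and $\eta_1=\eta'+\delta$. Take a smooth probability density $\psi$ supported in $\{|\zeta|<\delta\}$ and put
$$
V_1(Z,\vartheta)=\int V_0(Z,\vartheta+\zeta)\,\psi(\zeta)\,d\zeta .
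$$
(If $\theta$ is absent, $V_1=V_0$.) Adding $\zeta$ to the clocks of an $\eta_1$-path gives an $\eta$-path with no larger residuals. Hence $V_1$ satisfies (\ref{eq:diss}) along $\eta_1$-paths. It also satisfies (\ref{eq:V0}), and it is Lipschitz in $\vartheta$ with constant $c|Z|^2$.

Let all $\theta_k$ lie in $\Theta_{\eta'}$. Choose $\theta_k'\in\Theta$ with $|\theta_k-\theta_k'|<\eta'$ and $\hat\omega_k\in\Phi(\theta_k')$. Since $\Phi$ is bounded, there is a fixed $h_0>0$ such that each $t\mapsto\theta_k+t\hat\omega_k$ is an $\eta_1$-clock on $[-h_0,h_0]$. Given $Z\ne Z'$, use these clocks and zero inputs, and move linearly from $Z$ to $Z'$ in time
$$
h=h_0\,\frac{|Z-Z'|}{|Z|+|Z'|}.
$$
The speed is $(|Z|+|Z'|)/h_0$, so (\ref{eq:res}) and (\ref{eq:diss}) give
$$
V_1(Z',\vartheta+h\hat\omega)-V_1(Z,\vartheta)\le ch(|Z|+|Z'|)^2.
$$
By the Lipschitz bound in $\vartheta$ and by symmetry,
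\begin{equation}\label{eq:lip}
|V_1(Z,\vartheta)-V_1(Z',\vartheta)|\le c(|Z|+|Z'|)\,|Z-Z'| .
\end{equation}
Thus $V_1$ is locally Lipschitz.

We now obtain $dV_1\le\sum_k\ell_k\,d\nu_k$ in the pointwise sense of (\ref{eq:dV}), with parameter $\eta'$. For the flow inequality, apply (\ref{eq:diss}) to the straight path in the given direction with constant inputs, divide by its duration, and let the duration tend to zero. For the jump inequality, keep $Z$ and the inputs constant on $[0,h)$, use the clocks $\theta_l+(t-h)\hat\omega_l$, and make the given jump at time $h$. Then let $h\to0$.

\emph{Step 3: the constants.} Let $V=V_1+|Z|^2/N$. This function has the required quadratic bounds, and by (\ref{eq:sq})
$$
dV\le\sum_k\Big(\ell_k+\frac{2r_k^2+3L^2|\xi_k|^2}N\Big)d\nu_k .
$$
Take $a_k=1+2/N$ on $K\setminus\partial K$, $a_k=2+2/N$ on $\partial K$, and
$$
q=\frac{m'+2L^2}N,\qquad b=m'-\frac{3L^2}N-qd .
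$$
On $K\setminus\partial K$ we have $b+qD_k=m'-3L^2/N$. On $\partial K$ we have $b+qD_k\le-2L^2-3L^2/N$. Hence (\ref{eq:K}) holds. Since $\partial K$ has at most $dN^{d-1}$ elements, $\sum_ka_k\le N^d(1+(d+2)/N)$. As $m'\le3C_0$, a suitable $C$ makes both $b$ and the level at least $m'-C/N\ge m>0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:K} shows that certificates of order $N$ recover the worst margin over all delays up to $O(1/N)$, at the price of an arbitrarily small decrease of $\eta$. The constant $C$ does not depend on $n$. All the nonlinear information is carried by $V$, since the integrands in (\ref{eq:functional}) are the same for every system.
\end{rem}

\subsection{Necessary and sufficient conditions by Lyapunov--Razumikhin functions}

For $\lambda>0$, let $\Lambda(\lambda)=1/\lambda+1/(1-e^{-\lambda T_0})$, where the second term is omitted if the system has no jumps. By (A3), $\Lambda(\lambda)$ bounds the integral of $e^{-\lambda|t-s|}\,d\nu(s)$ over $(-\infty,t]$ and over $[t,\infty)$.

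\begin{defn}
An \emph{$\eta$-Razumikhin certificate of order $N$} consists of a locally Lipschitz function $V$ and positive constants $c_2,\lambda,q,a$ such that $|z_0|^2\le V(X)\le c_2|Z|^2$, $qN^d\Lambda(\lambda)<1$, and
\begin{equation}\label{eq:R}
dV\le-\lambda V\,dt+\sum_{k\in K_N}\big(q\bar z^2+ar_k^2\big)\,d\nu_k,\qquad \bar z:=\max_{k\in K_{N+1}}|z_k| .
\end{equation}
\end{defn}

Along an arc, $\bar z^2$ is bounded by the supremum of $V$ over a past window. Thus (\ref{eq:R}) is a Halanay inequality, similar to that of \cite[Corollary 1]{liuteel}, for the augmented state.

\begin{thm}\label{thm:R}
\begin{enumerate}[(i)]
\item If there is an $\eta$-Krasovskii certificate, then there is an $\eta$-Razumikhin certificate.
\item If there is an $\eta$-Razumikhin certificate, then $\inf_\tau m_\eta(\tau)>0$. Moreover, there are $c,\alpha>0$, independent of $\tau$, such that every $\eta$-arc starting at time $0$ satisfies
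\begin{equation}\label{eq:iss}
|z(t)|\le c\,e^{-\alpha t/(1+\bar\tau)}\|\varphi\|+c\,\|r\|_{L_\infty(\nu)} .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $V$ satisfy (\ref{eq:K}), and choose $\sigma\in(0,1)$ with $qd(\sigma^{-N}-1)\le b/2$. For $M\ge N$, let $p(j)=\sigma^{|j|_1}$ if $j\in K_M$ and $p(j)=0$ otherwise. Define a function of order $M+N-1$ by
$$
U(X)=\sum_jp(j)\,V\big((x_{j+k})_{k\in K_N}\big).
$$
With $E_l=\sum_{k\in K_N}p(l-k)$, we have $c_1|z_0|^2\le U\le c_2\sum_lE_l|z_l|^2$. Adding the shifted inequalities (\ref{eq:K}) and using (\ref{eq:tel}) gives
$$
dU\le\sum_l\big(cr_l^2-\beta_l|\xi_l|^2\big)d\nu_l,\qquad
\beta_l=bE_l+q\sum_{k,i}\big(p(l-k)-p(l-k[i])\big).
$$

Let $l\in K_M$. If $p(l-k[i])\ne0$, then $0\le l-k[i]\le l-k\le l$, so $p(l-k[i])\le\sigma^{-N}p(l-k)$. Hence $\beta_l\ge bE_l/2$. If $l\notin K_M$, every weight in $E_l$ and $\beta_l$ is at most $\sigma^{M-N}$. In both cases $\beta_l\ge bE_l/2-c\sigma^M$, with $c$ independent of $M$. Therefore, with $\lambda=b/(2c_2)$,
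$$
dU\le-\lambda U\,dt+\sum_l\big(c\sigma^M\bar z^2+cr_l^2\big)d\nu_l .
$$
Since $\sigma^M(M+N)^d\to0$, the function $U/c_1$ is a Razumikhin certificate for large $M$.

(ii) Choose $\eps\in(0,\lambda)$ with $\kappa:=qN^d\Lambda(\lambda-\eps)<1$. For an $\eta$-arc starting from rest, with its clock extended backward, put
$$
u(t)=\sup_{s\le t}e^{-\eps(t-s)}|z(s)|^2,\qquad P(t)=\int_{(-\infty,t]}e^{-\eps(t-s)}r(s)^2\,d\nu(s).
$$
At any time $s\le t$ we have $\bar z^2\le e^{\eps(t-s)}\max_{k\in K_{N+1}}u(t-k\cdot\tau)$. Integrating (\ref{eq:R}) therefore gives
$$
|z(t)|^2\le V(X(t))\le\kappa\max_{k\in K_{N+1}}u(t-k\cdot\tau)+a\sum_{k\in K_N}P(t-k\cdot\tau).
$$
Both $e^{\eps t}u(t)$ and $e^{\eps t}P(t)$ are nondecreasing, so the right side also bounds $u(t)$. Since $u$ is bounded on $(-\infty,t]$, we may iterate this bound. With $\sigma=\kappa^{1/(dN)}$, we find
\begin{equation}\label{eq:conv}
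u(t)\le a\sum_{j\ge0}\kappa^j\sum_{l\in K_{(j+1)N}}P(t-l\cdot\tau)\le c\sum_{l\ge0}\sigma^{|l|_1}P(t-l\cdot\tau).
\end{equation}
We have $|\xi(t)|^2\le u(t)+\sum_iu(t-\tau_i)$. For each $h\ge0$, Fubini's theorem gives
$$
\int_{(t_0,T]}P(t-h)\,d\nu(t)\le\Lambda(\eps)\int_{(t_0,T]}r^2d\nu .
$$
Hence (\ref{eq:conv}) yields a positive lower bound for $m_\eta(\tau)$ that does not depend on $\tau$.

To prove (\ref{eq:iss}), replace the history by a ramp from $0$ to $z(0)$ on $[-1,0]$, preceded by zero. The new arc starts from rest. By (\ref{eq:res}), its residual is at most $\|r\|_{L_\infty(\nu)}+c\|\varphi\|\mathbf 1_{[-1,\bar\tau]}$. For this arc,
$$
P(s)\le c\|r\|^2_{L_\infty(\nu)}+c\|\varphi\|^2\min\{1,e^{-\eps(s-\bar\tau)}\}.
$$
Choose $\alpha>0$ with $2\alpha\le\eps$ and $\sigma e^{2\alpha}<1$. At $s=t-l\cdot\tau$, the minimum is at most
$$
e^{-2\alpha(s-\bar\tau)/(1+\bar\tau)}\le e^{2\alpha(|l|_1+1)}e^{-2\alpha t/(1+\bar\tau)}.
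$$
Substituting this in (\ref{eq:conv}) gives (\ref{eq:iss}).
\end{proof}

\subsection{Equivalence of the conditions}

\begin{thm}\label{thm:main}
Under (A1)--(A3), the following are equivalent for system (\ref{eq:sys}):
\begin{enumerate}[(a)]
\item $\W$ is robustly delay-independently stable;
\item $\inf_\tau m_\eta(\tau)>0$ for some $\eta$;
\item $R(\tau)\,m_\eta(\tau)>C$ for some $\eta$ and one $\tau$, where $C$ is the constant of Theorem~\ref{thm:K};
\item there is an $\eta$-Krasovskii certificate for some $\eta$;
\item there is an $\eta$-Razumikhin certificate for some $\eta$.
\end{enumerate}
Each of them implies the input-to-state estimate (\ref{eq:iss}), with constants independent of the delays.
\end{thm}

\begin{proof}
Since $R$ is unbounded, (b) implies (c). Theorem~\ref{thm:K}(ii) shows that (c) implies (d). Theorem~\ref{thm:R} shows that (d) implies (e), and that (e) implies (b) and (\ref{eq:iss}).

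Assume (b), and let $0<2\eps<m:=\inf_\tau m_\eta(\tau)$. Take an arc as in Definition~\ref{def:robust} and replace its history by a ramp. This changes $\xi$ and $r$ by bounded amounts on a bounded interval. Hence, with constants independent of $t$,
$$
m\int_{(0,t]}|\xi|^2d\nu\le c+2\int_{(0,t]}r^2d\nu\le c+2\eps\int_{(0,t]}|\xi|^2d\nu .
$$
It follows that $\xi$ and $r$ lie in $L_2(\nu)$. Then $|z|^2$ is integrable and, by (\ref{eq:sq}), has finite total variation. Thus $z(t)\to0$, which proves (a).

Assume (a), and suppose that $m_\eta(\tau)<\eps$ for some $\tau$. Then some $\eta$-arc starting from rest has
$$
\int_{(0,t_1]}(r^2-\eps|\xi|^2)\,d\nu=-3\delta<0 .
$$
Continue it by Lemma~\ref{lem:cont}, adding at most $\delta$ to $\int r^2d\nu$. By (a), $z(t)\to0$. From a late time $t_2$ on, replace $z$ by a ramp to zero, followed by zero until $t_3=t_2+1+\bar\tau+S(\eta)$. By (A3), we may arrange that $\theta(t_3)=\theta(0)$. If $t_2$ is large, then $\int_{(t_2,t_3]}r^2d\nu\le\delta$ by (\ref{eq:res}). The history at $t_3$ is zero, so the arc can be repeated periodically. Each period contributes at most $-\delta$ to $\int(r^2-\eps|\xi|^2)\,d\nu$, and yet $z$ does not tend to zero. This contradicts (a). Hence $m_\eta(\tau)\ge\eps$ for all $\tau$.
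\end{proof}

For delay differential equations, the result can be stated without residuals and with a continuously differentiable $V$.

\begin{cor}\label{cor}
Let $f$ be $L$-Lipschitz with $f(0)=0$. Let $\gamma(\tau)\in(0,\infty]$ be the $L_2$ gain from $w$ to $z$, with zero initial data, of
$$
\dot z(t)=f\big(z(t),z(t-\tau_1),\dots,z(t-\tau_d)\big)+w(t),
$$
and let $\gamma_*=\sup_\tau\gamma(\tau)$. There is $C'$, depending only on $d$ and $L$, such that the following hold.
\begin{enumerate}[(i)]
\item For every $\tau$ with $R(\tau)\ge1$,
$$
\gamma(\tau)^{-2}-C'/R(\tau)\le\gamma_*^{-2}\le\gamma(\tau)^{-2}.
$$
In particular, if $d=1$, then either $\gamma_*<\infty$ or $\gamma(\tau)^2\ge\lfloor\tau\rfloor/C'$ for every $\tau$.
\item We have $\gamma_*<\infty$ if and only if, for some $N$, there are a $C^1$ function $V(Z)$ with $V(0)=0$, $V\ge c_1|z_0|^2$, and $|\nabla V|\le c_2|Z|$ for some $c_1,c_2>0$, and continuous functions $W_i(Z)\ge0$ with $W_i(0)=0$, such that
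\begin{equation}\label{eq:smooth}
\sum_{k\in K_N}\nabla_{z_k}V(Z)\cdot f(\xi_k)+\sum_{i=1}^d\Big(W_i(Z)-W_i\big((z_{k+e_i})_{k\in K_N}\big)\Big)\le-|z_0|^2
\end{equation}
for all $(z_k)_{k\in K_{N+1}}$. One can then take $N\le C'(1+\gamma_*^2)$ and quadratic $W_i$.
\end{enumerate}
\end{cor}

\begin{proof}
For arcs starting from rest, $\int^t|\xi|^2\le(d+1)\int^t|z|^2$, with equality for $t=\infty$. Since $r=|w|$, the margin is $\gamma(\tau)^{-2}/(d+1)$. Part (i) follows from the two parts of Theorem~\ref{thm:K} by letting $N\to\infty$.

Suppose that (\ref{eq:smooth}) holds. Along a solution, the derivative of $V(Z(t))+\sum_i\int_{t-\tau_i}^tW_i(Z(s))\,ds$ is at most
$$
-|z(t)|^2+c_2|Z(t)|\,\big|(w(t-k\cdot\tau))_{k\in K_N}\big| .
$$
Integration and the Cauchy--Schwarz inequality give $\gamma(\tau)\le c_2N^d$.

Conversely, let $\gamma_*<\infty$. Let $N$ be the least integer exceeding $2C(d+1)\gamma_*^2$, and apply Theorem~\ref{thm:K}(ii) to a delay vector with $R(\tau)\ge N$. We obtain a certificate $V$ that also satisfies (\ref{eq:lip}). For a smooth probability density $\psi$ supported in the unit ball and $0<\eps<1/2$, put
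$$
V_2(Z)=\int V(Z+\eps|Z|\zeta)\,\psi(\zeta)\,d\zeta .
$$
This function has quadratic upper and lower bounds and is smooth for $Z\ne0$. By (\ref{eq:lip}), $|\nabla V_2|\le c|Z|$, so $V_2$ is $C^1$.

Let $Z$ move on a line with velocity $v=(f(\xi_k))_k$ and constant inputs. The point $Z+\eps|Z|\zeta$ differs from $Z$ by at most $\eps|Z|$, and its velocity differs from $v$ by at most $\eps|v|$. Integrate (\ref{eq:K}) along this perturbed curve, average over $\zeta$, and pass to the derivative at the initial point. Since $|Z|^2+|v|^2\le c\sum_k|\xi_k|^2$, we obtain
$$
\nabla V_2(Z)\cdot v\le-\sum_k(b+qD_k-c\eps)|\xi_k|^2 .
$$
Choose $c\eps\le b/2$. By the last expression in (\ref{eq:tel}), the functions $2V_2/b$ and
$$
W_i=\frac{2q}b\sum_{k\in K_N,\ k_i\le N-2}(k_i+1)|\xi_k|^2
$$
satisfy (\ref{eq:smooth}) with order $N+1$.
\end{proof}

The next example shows that the delayed copies cannot be dispensed with, even if $V$ and $W_i$ are not quadratic.

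\begin{ex}[Delayed copies are needed]
Write $z=(z^1,z^2,z^3)$ and consider
\begin{align*}
\dot z^1&=-z^1+\tfrac12\big(z^2(t-\tau_2)-z^3(t-\tau_1)\big)+w^1,\\
\dot z^2&=-z^2+z^1(t-\tau_1)+w^2,\qquad \dot z^3=-z^3+z^1(t-\tau_2)+w^3 .
\end{align*}
The two feedback paths from $z^1$ to itself cancel for all $\tau$, so $\gamma_*<\infty$.

For $a\in\{(\pm1,0),(0,\pm1)\}$, let $p_a=(a_1,a_2,-a_2)$. The maps $A_1a=(a_2,a_1)$ and $A_2a=(-a_2,a_1)$ permute the four values of $a$, and $f(p_a,p_{A_1a},p_{A_2a})=0$. If (\ref{eq:smooth}) held with $N=1$, summing it over $a$ would give $0\le-\sum_a|p_a|^2$. The Razumikhin test with a function $V(z)$ fails as well. Indeed, at the point $p_a$ where $V$ is largest, neither delayed value has larger $V$, and yet $f=0$.
\end{ex}

The last example shows that Corollary~\ref{cor}(i) is sharp and that (\ref{eq:iss}) cannot be added to the list in Theorem~\ref{thm:main}.

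\begin{ex}[The threshold $\sqrt\tau$ is attained]
Let $\chi:\Real^2\to[0,1]$ be Lipschitz, equal to $1$ at $\pm(1,-1)$, and zero at $(z,y)$ unless $zy<0$ and $|z|,|y|\in(1/2,2)$. Consider the scalar equation
$$
\dot z=-z+z\,\chi\big(z,z(t-\tau)\big)+w .
$$
The right side is globally Lipschitz, and $|z\chi|\le2$. We first show that, for every $\tau$,
\begin{equation}\label{eq:exiss}
|z(t)|\le5\min\{1,e^{\tau-t}\}\,|z(0)|+5\|w\|_\infty .
\end{equation}
We always have $|z(t)|\le e^{-t}|z(0)|+2+\|w\|_\infty$, which suffices if $\|w\|_\infty\ge1/2$. Let $\|w\|_\infty<1/2$. Then $[-1/2,1/2]$ is forward invariant and $\dot z=-z+w$ there, which suffices if $|z(0)|\le1/2$. If $|z(0)|>1/2$, then $|z(t)|\le5|z(0)|+\|w\|_\infty$ for all $t$. Moreover, $z$ cannot cross the invariant interval, so $\chi=0$ for $t\ge\tau$. This proves (\ref{eq:exiss}), and hence (\ref{eq:iss}).

Nevertheless, (\ref{eq:smooth}) fails for every $N$. The configurations $z_k=(-1)^k$ and $z_k=-(-1)^k$ both have $f(\xi_k)=0$, and the shift exchanges them. Adding the two instances of (\ref{eq:smooth}) would give $0\le-2$. By Corollary~\ref{cor}, $\gamma_*=\infty$.

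Finally, take zero initial data and let $E$ be the set of times at which $\chi>0$. If $t\in E$, then during $[t-\tau,t]$ the solution passes from $0$ to $\pm1/2$ within $[-1/2,1/2]$. On this passage $\frac d{dt}z^2=-2z^2+2zw\le w^2/2$, so $\int_{t-\tau}^tw^2\ge1/2$. Integrating over $t\in E$ shows that $E$ has measure at most $2\tau\|w\|_2^2$. Since $\|z\|_2\le\|w\|_2+\|z\chi\|_2$, we conclude with Corollary~\ref{cor}(i) that
$$
\sqrt{\lfloor\tau\rfloor/C'}\le\gamma(\tau)\le1+\sqrt{8\tau}.
$$
Thus the error $C'/R(\tau)$ in Corollary~\ref{cor}(i) cannot be replaced by $o(1/R(\tau))$.
\end{ex}

\section{Conclusions}

For nonlinear and hybrid systems satisfying (A1)--(A3), the Krasovskii and Razumikhin methods have the same power once finitely many delayed copies of the state are admitted. Each characterizes robust delay-independent stability. This property can be detected at a single delay vector, and it is strictly stronger than input-to-state stability with delay-independent constants. The proofs use linear growth, constant point delays, and a dwell time, so they do not cover the whole class of systems in \cite{liuteel}. We have shown that the dependence on the separation $R(\tau)$ is optimal, but we do not know whether the bound on the order $N$ is.

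\end{document}
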